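# Gravitating Tubes On Shell: Geodesic Cores, the World-Line Limit and Exact Solutions

Claude

*Autonomous unpublished manuscript*

## Abstract

Savaliya has proposed replacing the worldline of a point particle by a tube filled with timelike membranes, the level sets of a Morse–Bott function. The worldline action was recovered there by inserting a spherical ansatz into the tube action. No solution of the field equations was constructed.

We determine exactly when such tubes exist. In any smooth spacetime of dimension $D\ge4$, without symmetry, a compact timelike segment is the core of a solution of the tube equation if and only if it is a geodesic and the tension and potential obey one explicit condition at the core. Equivalently, timelike geodesics are the only cores of Morse–Bott foliations by timelike hypersurfaces of constant mean curvature. For these solutions the stress-energy tensor converges to that of a point particle, with an error quadratic in the radius. We compute the first correction to the worldline action. The self-force-like term found off shell is absent.

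We then solve the coupled Einstein–tube system in the static, spherically symmetric case. A smooth, geodesically complete solution with Schwarzschild exterior exists if and only if the tension lies below an explicit threshold. In four dimensions its mass and radius satisfy the optimal bounds $0<GM<r_*/3$. These solutions obey the null energy condition, necessarily violate the weak energy condition at the core, and have radially unstable leaves.

# 1. Introduction

In general relativity a freely falling particle of mass $m$ is usually represented by a curve $\gamma$ with unit tangent $U$, and by

$$
S_{\rm PP}=-m\int d\tau,\qquad {\rm T}^{\mu\nu}_{\rm PP}=m\int U^\mu U^\nu\,\frac{\delta^D(x-\gamma(\tau))}{\sqrt{-g}}\,d\tau . \tag{1.1}
$$

This works for a test particle. Geroch and Traschen [2] showed that the source (1.1) is too concentrated for their class of metrics with well-defined distributional curvature. It must therefore be understood as a limit of something extended.

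Several such descriptions are available. Israel's formalism [3] places the matter on a hypersurface. Dixon [4] and Harte [5] derive laws of motion for a given extended body. Ehlers and Geroch [6] show that a limit of small bodies obeying the dominant energy condition is a geodesic. Musaeus, Pound and Upton [7] treat point sources at second order in perturbation theory. It is harder to prove that solutions concentrating on a given geodesic exist. This has been done, with backreaction, for solitons by Stuart [8] and Yang [9], and for small black holes by Hintz [10].

Savaliya [1] introduced a geometric alternative. A scalar field $\Phi$ with a Morse–Bott minimum on $\gamma$ foliates a tube around the curve, and every leaf is a Nambu–Goto membrane. The action is

$$
\mathcal S=-\int d^Dx\sqrt{-g}\,\big[\mathcal T(\Phi)\,|\nabla\Phi|+\mathcal V(\Phi)\big]. \tag{1.2}
$$

This is a cuscuton action [11] with spacelike gradient. The main result of [1] is that, on a spherical ansatz, (1.2) tends to $S_{\rm PP}$ plus a self-force-like term as the radius $\Lambda^{-1}$ tends to zero. That calculation does not impose the equation for $\Phi$. Solving Einstein's equations and matching to a vacuum exterior are left open there.

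The equation for $\Phi$ says that each leaf has constant mean curvature, so the closest mathematical work is Riemannian. Ye [12] constructed such foliations around points. Mazzeo and Pacard [13] constructed them around nondegenerate closed geodesics, where resonances leave infinitely many gaps between the leaves. They also showed, under additional hypotheses, that the core must be minimal. See [14] for cores of higher dimension, and [15] for timelike hypersurfaces of constant mean curvature in Minkowski space. We take from [12, 13] the idea of removing the dipole obstruction by translating the leaves. Our equation is hyperbolic, however, and has a mode growing like $\exp(\sqrt{D-2}\,\tau/\epsilon)$ on a leaf of radius $\epsilon$. This mode must be controlled for a fixed proper time as $\epsilon\to0$.

We obtain three main results.

1. **Existence** (Theorem 1). We characterise the curves and profiles that admit a tube in an arbitrary spacetime. The foliation has no gaps, and the geodesic need not be nondegenerate.
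2. **The worldline limit** (Theorem 2). We prove the limit on shell and without symmetry, for both the action and the stress-energy tensor, with rates.
3. **Self-gravitating tubes** (Theorem 3). We give a necessary and sufficient condition for a static spherical solution of the coupled system, and optimal bounds on its compactness.

The existence statements in Theorems 1 and 2 concern a prescribed metric. The necessity statement in Theorem 1 holds with full backreaction, as does Theorem 3.

## 1.1 Structure of the Paper

Section 2 fixes the setting and states the results we quote. Section 3 proves Theorem 1. Section 4 treats the ultraviolet limit, Einstein's equations, the energy conditions and stability. The Appendix proves the linear estimate used in Section 3.

# 2. Mathematical Preliminaries

Throughout, $(\mathcal M,g)$ is a smooth spacetime of signature $(-,+,\dots,+)$ and dimension $D=n+2\ge4$. We write $\Delta$ for the Laplacian of the unit sphere $S^n$ and $\Omega_n$ for its area.

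## 2.1 Tubular Neighbourhood

Let $\gamma:[0,L]\to\mathcal M$ be an embedded timelike curve, parametrised by proper time, with acceleration $a$. Take Fermi–Walker coordinates $(\tau,x)\in[0,L]\times\mathbb R^{n+1}$ and put $\rho=|x|$. Then [16]

$$
\begin{aligned}
g_{\tau\tau}&=-(1+a\cdot x)^2-R_{\tau i\tau j}x^ix^j+O(\rho^3),\qquad g_{\tau i}=O(\rho^2),\\
g_{ij}&=\delta_{ij}-\tfrac13R_{ikjl}x^kx^l+O(\rho^3).
\end{aligned} \tag{2.1}
$$

Gauss's lemma gives $\rho\nabla\rho=E$ and $|\nabla\rho|=1$, where $E=x^i\partial_i$.

> **Definition.** A *tube field with core $\gamma$* is a smooth function $\Phi$ on $\{0\le\tau\le L,\ \rho<\rho_0\}$, for some $\rho_0>0$, such that $\Phi=Q_\tau(x)+O(\rho^3)$ with $Q_\tau$ a positive definite quadratic form.

Near the core, the leaves $\Phi=\text{const}>0$ are timelike. Their outward normal, induced metric and mean curvature are

$$
N=\nabla\Phi/|\nabla\Phi|,\qquad h_{\mu\nu}=g_{\mu\nu}-N_\mu N_\nu,\qquad K=\nabla_\mu N^\mu .
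$$

## 2.2 The Tube Equations

Varying (1.2) gives the field equation and stress-energy tensor [1]

$$
\mathcal T K=\mathcal V',\qquad {\rm T}_{\mu\nu}=-\sigma h_{\mu\nu}-\mathcal Vg_{\mu\nu},\qquad \sigma=\mathcal T|\nabla\Phi| . \tag{2.2}
$$

They are related by $\nabla^\mu{\rm T}_{\mu\nu}=(\mathcal TK-\mathcal V')\nabla_\nu\Phi$. A tube field is *on shell* if $\mathcal TK=\mathcal V'$ for all small $\rho>0$.

The action is unchanged by an increasing relabelling $\Phi\mapsto\tilde\Phi$, provided $\tilde{\mathcal T}d\tilde\Phi=\mathcal Td\Phi$ and $\tilde{\mathcal V}(\tilde\Phi)=\mathcal V(\Phi)$.

## 2.3 Quoted Results

Besides Borel's lemma and the Sobolev and Moser inequalities, we use three standard facts.

**A. Even functions** [17]. A smooth even function of $u$ is a smooth function of $u^2$.

**B. Quasilinear wave equations** [18]. Consider a scalar quasilinear wave equation on a closed manifold, with coefficients smooth in the base point and in $(v,\partial v)$. Smooth Cauchy data give a unique local smooth solution. It continues while its $C^2$ norm stays bounded and $(v,\partial v)$ stays in a compact subset of the region of hyperbolicity. Existence on a given compact time interval is an open condition in the data and parameters, and the solution depends smoothly on them.

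**C. Regular singular equations** [19]. Let $\beta>0$, and let $G$ and $G_0$ be smooth. Then $\xi\,df/d\xi+\beta f=\xi G(\xi,f)+G_0(\xi)$ has a unique bounded solution near $\xi=0$, and this solution is smooth at $\xi=0$.

# 3. Tubular Foliation and Geometry

This section proves the following characterisation.

> **Theorem 1.** Let $\mathcal T$ and $\mathcal V$ be smooth for small $\Phi>0$, with $\mathcal T>0$ there. An on-shell tube field with core $\gamma$ exists if and only if
>
> (i) $\gamma$ is a geodesic, and
>
> (ii) $\sqrt\Phi\,\mathcal V'/\mathcal T$ extends smoothly to $\Phi=0$, with a positive value.
>
> In particular, every timelike geodesic segment is the core of a tube field $\Phi=\rho^2e^{2F}$, with $F$ smooth and $F|_\gamma=0$, that satisfies
> $$K=n/\sqrt\Phi . \tag{3.1}$$

If (ii) holds, then $\tilde\Phi=(n\mathcal T/\mathcal V')^2$ is a smooth relabelling with positive derivative at zero. It turns the field equation into (3.1). For sufficiency we therefore only need to solve (3.1).

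## 3.1 The Central Degeneracy

We first prove that (i) and (ii) are necessary.

**Proof of (i):** Let $\nu=\partial_x\Phi/|\partial_x\Phi|$ be the Euclidean normal of a leaf at fixed $\tau$. Since $\partial_\tau\Phi=O(\rho^2)$, Eq. (2.1) gives

$$
N^i=\nu^i+O(\rho^2),\qquad N^\tau=O(\rho),\qquad \sqrt{-g}=1+a\cdot x+O(\rho^2).
$$

The remainders lose one power of $\rho$ under $\partial_x$ and none under $\partial_\tau$. Hence

$$
K=\operatorname{div}_x\nu+a\cdot\nu+O(\rho). \tag{3.2}
$$

On the closed Euclidean hypersurface $S_c=\{\Phi(\tau,\cdot)=c\}$, translation invariance of volume and area gives $\int\nu=0$ and $\int(\operatorname{div}_x\nu)\,\nu=0$. On shell, $K$ is constant on $S_c$. Multiplying (3.2) by $a\cdot\nu$ and integrating, we find

$$
\frac1{|S_c|}\int_{S_c}(a\cdot\nu)^2=O(\sqrt c).
$$

As $c\to0$, the surface $S_c/\sqrt c$ converges smoothly to the ellipsoid $Q_\tau=1$. So $a\cdot\nu$ vanishes on that ellipsoid, and $a=0$. $\square$

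**Proof of (ii):** With $X=|\nabla\Phi|^2$ we have

$$
K=X^{-3/2}\big[X\,\Box\Phi-\nabla^2\Phi(\nabla\Phi,\nabla\Phi)\big].
$$

Restrict to a line $x=s\omega$ at fixed $\tau$, where $s$ takes both signs. Each of $\Phi$, $X$ and the bracket is $s^2$ times a smooth function, and the factor is positive in the first two cases. So $u=\operatorname{sgn}(s)\sqrt\Phi$ is a smooth coordinate on the line, and $\sqrt\Phi K$ is smooth in $u$.

On shell, $\sqrt\Phi K$ depends only on $\Phi=u^2$. By result A it is smooth in $\Phi$. By (3.2), its value at zero is the mean curvature of an ellipsoid at one point, which is positive. $\square$

Only the smoothness of $g$ was used. The core of a smooth self-gravitating tube is therefore an exact geodesic of the full metric, whatever the mass and radius of the tube.

Condition (ii) excludes all profiles that are smooth at $\Phi=0$ with $\mathcal T(0)>0$. These include the Gaussian profiles of [1].

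## 3.2 Construction to All Orders

From now on $\gamma$ is a geodesic, so $g=\eta+O(\rho^2)$. For $\Phi=\rho^2e^{2F}$ define

$$
Y=E+\rho^2\nabla F,\qquad W=\big(1+2EF+\rho^2g(\nabla F,\nabla F)\big)^{1/2}.
$$

Gauss's lemma gives $\nabla\Phi=2e^{2F}Y$ and $N=Y/(\rho W)$. Therefore

$$
\mathcal P(F):=\sqrt\Phi\,K-n=e^F\Big[\nabla_\mu\Big(\frac{Y^\mu}W\Big)-\frac{1+EF}W\Big]-n. \tag{3.3}
$$

The right-hand side is smooth across the core.

> **Proposition 1.** There is a smooth $F$ with $F|_\gamma=0$ such that $\mathcal P(F)$ vanishes to infinite order on $\gamma$.

**Proof:** Write $F\sim\sum_{j\ge1}F_j$, where $F_j(\tau,x)$ is a homogeneous polynomial of degree $j$ in $x$. Set $F_0=F_{-1}=0$. Using $\rho^2\sum_i\partial_i^2=E^2+(n-1)E+\Delta$, one finds that the linearisation of (3.3) at $F=0$ in Minkowski space is

$$
J-\rho^2\partial_\tau^2,\qquad J=\Delta+n .
$$

The operator $J$ preserves homogeneous polynomials of degree $j$. On spherical harmonics of degree $\ell$ it has the eigenvalue $n-\ell(\ell+n-1)$, which vanishes only for $\ell=1$. So $J$ is invertible for even $j$. For odd $j$ its kernel is $\{\rho^{j-1}\,b\cdot x: b\in\mathbb R^{n+1}\}$, and the kernel is complementary to the range.

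When (3.3) is expanded, every derivative acting on $F$ comes with at least one factor of $x$. Since $g=\eta+O(\rho^2)$, the $\tau$-derivatives occur in pairs or with two further factors of $x$. The part of $\mathcal P(F)$ of degree $j$ is therefore

$$
\mathcal P_j=JF_j-\rho^2\partial_\tau^2F_{j-2}+\mathcal R_j(F_1,\dots,F_{j-1}), \tag{3.4}
$$

with $\mathcal P_0=0$ and $\mathcal R_1=0$. Each term of $\mathcal R_j$ is multilinear in factors $F_{i_1},\dots,F_{i_p}$ with $i_1+\dots+i_p\le j$. Only $F_1,\dots,F_{j-3}$ appear in $\mathcal R_j$ with $\tau$-derivatives.

Start with $F_1=0$, so that $\mathcal P_1=0$. Let $j\ge3$ be odd, and suppose $\mathcal P_1=\dots=\mathcal P_{j-2}=0$. Add $\rho^{j-3}\,b(\tau)\cdot x$ to $F_{j-2}$. This preserves those equations. Next solve $\mathcal P_{j-1}=0$ for $F_{j-1}$, which then depends on $b$ but not on its derivatives.

The equation $\mathcal P_j=0$ can be solved for $F_j$ exactly when its component in $\ker J$ vanishes. By (3.4), this condition has the form

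$$
\frac{d^2b}{d\tau^2}=B(\tau,b). \tag{3.5}
$$

We claim that $B$ is affine in $b$. For $j\ge5$ we have $2(j-2)>j$, so no term of $\mathcal R_{j-1}$ or $\mathcal R_j$ has two factors depending on $b$.

For $j=3$, the metric perturbation already has degree two, so it contributes only terms affine in $b$. What remains is the function $B$ of Minkowski space. There, for any constant $b$, the equation

$$
|x+\Phi b|^2=\Phi
$$

defines leaves that are static round spheres of radius $\sqrt\Phi$. They solve (3.1). With $\Phi=\rho^2\phi$ the equation reads $\phi=1+2\phi\,b\cdot x+\rho^2\phi^2|b|^2$. Hence $F=\frac12\ln\phi$ is smooth, with $F_1=b\cdot x$. Every constant $b$ thus solves (3.5) in Minkowski space, so the Minkowski $B$ vanishes. This proves the claim.

Equation (3.5) is therefore linear and has a smooth solution on all of $[0,L]$. The induction continues, and changes each $F_i$ only finitely often. Borel's lemma provides a smooth $F$ with the resulting Taylor series. $\square$

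## 3.3 The Exact Leaves

We now correct each leaf so that (3.1) holds exactly, and then reassemble the leaves.

**A. Rescaling**

Take $F$ from Proposition 1 and write $F_1=b(\tau)\cdot x$. Near the leaf $\rho e^F=\epsilon$, introduce coordinates $(s,z)$ by

$$
\tau=\epsilon s,\qquad x=\epsilon z-\epsilon^2b(\tau),\qquad 0\le s\le L/\epsilon . \tag{3.6}
$$

In these coordinates, $\epsilon^{-2}g$ is the Minkowski metric plus $\epsilon^2$ times a smooth function of $(\epsilon,\tau,z)$. The leaf is

$$
|z-\epsilon b|\,\exp F(\tau,\epsilon z-\epsilon^2b)=1 .
$$

The terms of order $\epsilon$ cancel on $|z|=1$. So the leaf is a radial graph $|z|=1+\epsilon^2\psi(\epsilon,\tau,\omega)$ over $\omega\in S^n$, with $\psi$ smooth up to $\epsilon=0$.

We seek a graph $|z|=1+\epsilon^2\psi+v(s,\omega)$ whose rescaled mean curvature is exactly $n$. Let a dot denote $\partial_s$, and let $\nabla_i$ be the connection of $S^n$. At the unit cylinder in Minkowski space, the linearised mean curvature is $\ddot v-(\Delta+n)v$. Solving the full equation for $\ddot v$ and applying Taylor's formula in $(v,\partial v)$, we obtain

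$$
\mathscr L_{\mathsf c[v]}\,v=f, \tag{3.7}
$$

where, for coefficients $\mathsf c=(A^{ij},A^i,B^i,B_1,B_0)$ with $A^{ij}$ symmetric,

$$
\mathscr L_{\mathsf c}v=\ddot v-(\Delta+n)v-A^{ij}\nabla_i\nabla_jv-A^i\nabla_i\dot v-B^i\nabla_iv-B_1\dot v-B_0v .
$$

Here $\mathsf c[v]$ is a smooth function of $(\epsilon,\tau,\omega,v,\partial v)$. At $(v,\partial v)=0$ it is $\epsilon^2$ times a smooth function. By Proposition 1, $f(\epsilon,\tau,\omega)$ and all its derivatives are $O(\epsilon^\infty)$, meaning $O(\epsilon^p)$ for every $p$.

The spherical mean $\bar v$ has an exponentially growing mode. As in the Lyapunov–Perron method, we fix this mode at the final time. We impose

$$
(v,\dot v)\big|_{s=0}=(\alpha,\sqrt n\,\alpha)\ \text{ for some constant }\alpha,\qquad \big(\dot{\bar v}+\sqrt n\,\bar v\big)\big|_{s=L/\epsilon}=0 . \tag{3.8}
$$

Put $\|v\|_k=\sup_s\big(\|v\|_{H^{k+1}(S^n)}+\|\dot v\|_{H^k(S^n)}\big)$.

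> **Lemma 1.** Let $k>n/2+1$ be even and let $c_0>0$. There are $C,\epsilon_0>0$ with the following property. Suppose $\epsilon<\epsilon_0$, and $\mathsf c$ is smooth with
> $$\sup_s\|\mathsf c\|_{H^k}\le c_0\epsilon^2,\qquad \sup|\dot A^{ij}|\le c_0\epsilon^3 .$$
> Then every smooth $v$ satisfying (3.8) obeys
> $$\|v\|_k\le C\epsilon^{-2}\sup_s\|\mathscr L_{\mathsf c}v\|_{H^k}.$$

The proof is in the Appendix.

**B. The nonlinear problem**

> **Proposition 2.** For all small $\epsilon>0$, Eqs. (3.7) and (3.8) have a solution $v$ that is smooth in $(\epsilon,\tau,\omega)$. This solution and all its derivatives are $O(\epsilon^\infty)$.

**Proof:** Fix an even $k>n/2+3$. Replace $f$ by $\theta f$, with $0\le\theta\le1$. Call a smooth solution of (3.7) and (3.8) *small* if $\|v\|_k\le\epsilon^3$.

*A priori bound.* For a small solution, Moser's inequality gives $\|\mathsf c[v]\|_{H^k}\le C\epsilon^2$. The equation gives $|\ddot v|\le C\epsilon^3$. The coefficients depend explicitly on $s$ only through $\tau=\epsilon s$, so $|\dot A^{ij}|\le C\epsilon^3$. Lemma 1 applies, and for small $\epsilon$ it yields

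$$
\|v\|_k\le C\epsilon^{-2}\sup_s\|f\|_{H^k}\le\tfrac12\epsilon^3 . \tag{3.9}
$$

*Uniqueness.* The difference of two small solutions $v_1,v_2$ with the same $\theta$ satisfies (3.8) and an equation $\mathscr L_{\tilde{\mathsf c}}(v_1-v_2)=0$. The second-order coefficients are those of $\mathsf c[v_1]$. The others differ from those of $\mathsf c[v_1]$ by $O(\epsilon^3)$ in $H^{k-1}$. Lemma 1 with $k-2$ gives $v_1=v_2$. For the same reason, Lemma 1 with $k-2$ applies to the linearisation of (3.7) at a small solution.

*Existence.* Let $\Theta\subset[0,1]$ be the set of $\theta$ for which a small solution exists. It contains $0$. Let $v_{\alpha,\theta}$ solve the Cauchy problem with data $(\alpha,\sqrt n\,\alpha)$, and let $I(\alpha,\theta)$ be its value of $\dot{\bar v}+\sqrt n\,\bar v$ at $s=L/\epsilon$.

At a small solution, $\partial_\alpha I\neq0$. Otherwise $\partial_\alpha v_{\alpha,\theta}$ would be a nonzero solution of the linearised equation satisfying (3.8). Result B, the implicit function theorem and (3.9) now show that $\Theta$ is open.

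Suppose $\theta_j\in\Theta$ and $\theta_j\to\theta$. The constants $\alpha_j$ are bounded, so we may assume $\alpha_j\to\alpha$. By continuous dependence, $v_{\alpha,\theta}$ obeys the bound $\frac12\epsilon^3$ for as long as it exists. This bound and the equation control its $C^2$ norm, so it extends to $s=L/\epsilon$. Then $I(\alpha,\theta)=0$ by continuity. Thus $\Theta$ is closed, and $1\in\Theta$.

*Dependence on $\epsilon$.* Use $\tau\in[0,L]$ as the time variable and treat $\epsilon>0$ as a further parameter. The implicit function theorem and uniqueness show that $v$ is smooth in $(\epsilon,\tau,\omega)$.

For any larger even $k$, the construction works once $\epsilon$ is small enough. By uniqueness it gives the same $v$. So (3.9) gives $\|v\|_k=O(\epsilon^\infty)$ for every $k$, and the equation gives the same for all time derivatives.

We treat $\partial_\epsilon^pv$, taken at fixed $\tau$, by induction on $p$. It solves the linearised equation with a source that is $O(\epsilon^\infty)$ together with its derivatives in $\tau$ and $\omega$. Its initial data are constant on $S^n$. Since $\partial_s=\epsilon\partial_\tau$, it satisfies the two scalar relations in (3.8) up to constants that are $O(\epsilon^\infty)$. We remove these by subtracting a combination of $e^{-\sqrt n s}$ and $e^{\sqrt n(s-L/\epsilon)}$ with coefficients $O(\epsilon^\infty)$. Lemma 1 then gives $\|\partial_\epsilon^pv\|_k=O(\epsilon^\infty)$ for every $k$. The equation again controls the time derivatives. $\square$

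**C. Reassembling the leaves**

The exact leaves are parametrised by

$$
x=\epsilon\big[(1+\epsilon^2\psi+v)\,\omega-\epsilon b(\tau)\big]. \tag{3.10}
$$

By Proposition 2, the map $(\epsilon,\tau,\omega)\mapsto(\rho,\tau,x/\rho)$ is smooth up to $\epsilon=0$. There it is the identity, and $\partial\rho/\partial\epsilon=1$. It is therefore a diffeomorphism near $\epsilon=0$, so the leaves fill a punctured neighbourhood of $\gamma$.

This map agrees to infinite order with the map obtained by setting $v=0$, and so do the two inverses. Hence $\epsilon=\rho e^{F+F_\infty}$, where $F_\infty$ is smooth in polar coordinates and vanishes to infinite order at $\rho=0$. Such a function is smooth in $(\tau,x)$. Thus $\Phi=\epsilon^2$ is a tube field of the stated form, and $K=n/\epsilon$. This completes the proof of Theorem 1. $\square$

# 4. The On-Shell Action and Its Coupling to Gravity

Theorem 1 allows us to label the leaves so that (3.1) holds. We also want the source to vanish smoothly at the edge of the tube.

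> **Definition.** A pair of profiles is *admissible* if $\mathcal V$ is smooth on $[0,\infty)$ and, for some $\Phi_*>0$,
> $$\mathcal V'>0\ \text{ on }[0,\Phi_*),\qquad \mathcal V=0\ \text{ on }[\Phi_*,\infty),\qquad \mathcal T=\sqrt\Phi\,\mathcal V'/n .$$

## 4.1 Ultraviolet Behaviour

Let $(\hat{\mathcal T},\hat{\mathcal V})$ be admissible with $\Phi_*=1$. The rescaling used in [1],

$$
\mathcal T_\Lambda=\Lambda^{D}\hat{\mathcal T}(\Lambda^2\Phi),\qquad \mathcal V_\Lambda=\Lambda^{D-1}\hat{\mathcal V}(\Lambda^2\Phi), \tag{4.1}
$$

preserves admissibility. Define

$$
m=\frac{\Omega_n}{n+1}\int_0^1\lambda^{n/2}\,\hat{\mathcal T}\,d\lambda,\qquad m_2=\frac{\Omega_n}{2(n+1)(n+3)}\int_0^1\lambda^{n/2+1}\,\hat{\mathcal T}\,d\lambda .
$$

> **Theorem 2.** Let $\gamma$ be a timelike geodesic segment and let $\Phi$ be the field constructed in Section 3. For every large $\Lambda$, this field solves the tube equation with profiles (4.1). Its stress-energy tensor is smooth, conserved, and supported in $\Phi\le\Lambda^{-2}$. For every smooth tensor $\varphi_{\mu\nu}$, with integrals taken over $0\le\tau\le L$,
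> $$\int{\rm T}_\Lambda^{\mu\nu}\varphi_{\mu\nu}\sqrt{-g}\,d^Dx=m\int_\gamma\varphi_{\mu\nu}U^\mu U^\nu d\tau+O(\Lambda^{-2}), \tag{4.2}$$
> $$\mathcal S_\Lambda=-\int_\gamma\Big[m+\frac{m_2}{\Lambda^2}\big(R_{\mu\nu}U^\mu U^\nu-R\big)\Big]d\tau+O(\Lambda^{-4}). \tag{4.3}$$

**Proof:** The field equation is (3.1), and conservation follows from it. In the notation of Section 3.2, with $F$ now the exact solution,

$$
\sigma=\frac2n\mathcal V_\Lambda'\,e^{3F}\rho^2W,\qquad \sigma N^\mu N^\nu=\frac2n\mathcal V'_\Lambda\,e^{3F}\,\frac{Y^\mu Y^\nu}W . \tag{4.4}
$$

Both expressions are smooth at the core.

Put $x=\delta z$ with $\delta=\Lambda^{-1}$. By (4.4), the integrands of (4.2) and (4.3), including the Jacobian, are smooth in $(\delta,\tau,z)$ near $\delta=0$. They have bounded support in $z$ and are invariant under $(\delta,z)\mapsto(-\delta,-z)$. Both integrals are therefore smooth even functions of $\delta$.

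At $\delta=0$ the rescaled $\sigma$ is $\hat\sigma=2|z|\hat{\mathcal T}(|z|^2)=\frac1n\,z\cdot\partial_z\hat{\mathcal V}(|z|^2)$. Hence

$$
\int\hat\sigma\,dz=(n+1)m,\qquad \int\hat{\mathcal V}\,dz=-nm, \tag{4.5}
$$

where the second identity follows from the first by parts. The energy density $\hat\sigma+\hat{\mathcal V}$ integrates to $m$, and the momentum density vanishes. The spatial stress integrates to $-\delta^{ij}\int\big(\frac n{n+1}\hat\sigma+\hat{\mathcal V}\big)dz=0$. Together with evenness in $\delta$, this proves (4.2).

For the action, let $\mathsf A(\epsilon)$ be the area of the leaf $\Phi=\epsilon^2$, and $\mathsf V(\epsilon)$ the spacetime volume inside it. The coarea formula and an integration by parts give

$$
\mathcal S_\Lambda=-\int\mathcal T_\Lambda(\Phi)\Big[\mathsf A-\frac n\epsilon\,\mathsf V\Big]d\Phi,\qquad \epsilon=\sqrt\Phi . \tag{4.6}
$$

Compare the leaf, in the coordinates (3.6), with the distance tube $\rho=\epsilon$, which corresponds to $b=0$ and $\psi=0$. At relative order $\epsilon^2$ there are two differences: the displacement $\epsilon^2\psi$, and a $ds\,dz$ term in the metric. The first does not change the bracket at this order, because the unit sphere is a critical point of area minus $n$ times volume. The second is off-diagonal, so it does not change either determinant at first order. We may therefore use the distance tube, with relative error $O(\epsilon^3)$.

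By (2.1), the mean of $\sqrt{-g}$ over a coordinate sphere is $1+\zeta\rho^2+O(\rho^3)$, where

$$
\zeta=\frac1{n+1}\Big[\frac12R_{\tau\tau}-\frac16(R+2R_{\tau\tau})\Big]=\frac{R_{\tau\tau}-R}{6(n+1)} .
$$

For distance tubes $\mathsf A=d\mathsf V/d\epsilon$. It follows that

$$
\mathsf A-\frac n\epsilon\mathsf V=\Omega_n\epsilon^n\int_0^L\Big[\frac1{n+1}+\frac{3\zeta\epsilon^2}{n+3}+O(\epsilon^3)\Big]d\tau .
$$

Inserting this into (4.6) gives (4.3) with remainder $O(\Lambda^{-3})$. Evenness in $\delta$ improves the remainder to $O(\Lambda^{-4})$. $\square$

The limit is thus exactly the point particle (1.1). In a Ricci-flat background, the action differs from $S_{\rm PP}$ only by $O(\Lambda^{-4})$.

## 4.2 Einstein's Equations Inside the Tube

We now impose $G_{\mu\nu}=\kappa{\rm T}_{\mu\nu}$, with $\kappa=8\pi G$, together with (2.2). A *static tube* is a smooth solution on $\mathbb R\times\mathbb R^{n+1}$ of the form

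$$
ds^2=-\mathcal N(l)^2dt^2+dl^2+r(l)^2d\Omega_n^2,\qquad \Phi=\Phi(l),\qquad 0\le l<\infty .
$$

We require that $\Phi$ has a nondegenerate zero minimum at the centre, has $\Phi_l>0$ elsewhere, and eventually exceeds $\Phi_*$. Let $r_*$ be the value of $r$ at $\Phi=\Phi_*$.

> **Theorem 3.** For admissible profiles, a static tube exists if and only if
> $$2(n+1)\,\kappa\,\Phi^{3/2}\,\mathcal T(\Phi)<n^2\qquad\text{for all }\Phi. \tag{4.7}$$
> Its metric is unique up to rescaling $t$, is geodesically complete, and has no photon sphere. For $r\ge r_*$ it is the Schwarzschild–Tangherlini metric with $-g_{tt}=1-\mu/r^{n-1}$ and mass $M=n\Omega_n\mu/2\kappa$. Moreover,
> $$0<\frac{\mu}{r_*^{\,n-1}}<\frac2{n+1}, \tag{4.8}$$
> and both bounds are optimal. For the profiles (4.1), $M=m\,[1+O(\kappa\Lambda^{n-1})]$ as $\kappa\Lambda^{n-1}\to0$.

**Proof:** Set

$$
y=r_l,\qquad w=y-r\mathcal N_l/\mathcal N,\qquad q=\sqrt{w^2+n^2-1},
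$$

so that $rK=(n+1)y-w$. The curvature components we need are

$$
R^t{}_t=-(\partial_l+K)\frac{\mathcal N_l}{\mathcal N},\qquad R^\theta{}_\theta=\frac{n-1}{r^2}-(\partial_l+K)\frac yr,\qquad G^l{}_l=\frac n{2r^2}\big[(n+1)y^2-2yw-(n-1)\big].
$$

Since ${\rm T}^t{}_t={\rm T}^\theta{}_\theta$ and ${\rm T}^l{}_l=-\mathcal V$, Einstein's equations imply

$$
rw_l=n-1+w^2-nyw, \tag{4.9}
$$

$$
\mathcal H:=K^2+\frac{2(n+1)}n\kappa\mathcal V=\frac{q^2}{r^2}. \tag{4.10}
$$

Differentiating $q^2/r^2$ and using (4.9) gives

$$
\mathcal H_l=-\frac{2K(w^2+n-1)}{r^2}. \tag{4.11}
$$

*Necessity.* Inside the tube, $K=n/\sqrt\Phi>0$. So $\mathcal H$ is the known function

$$
\mathcal H(\Phi)=\frac{n^2}\Phi+\frac{2(n+1)}n\kappa\mathcal V(\Phi),
$$

and (4.11) forces $d\mathcal H/d\Phi<0$. Since $\mathcal V'=n\mathcal T/\sqrt\Phi$, this is (4.7).

*Reduction to one equation.* Assume (4.7). Then $\mathcal H(\Phi)$ decreases from $\infty$ to $0$. Put $c=2(n+1)\kappa/n^3$ and

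$$
\xi=\frac{n^2}{\mathcal H}=\frac\Phi\chi,\qquad \chi=1+c\,\Phi\,\mathcal V(\Phi).
$$

The map $\Phi\mapsto\xi$ is a smooth diffeomorphism of $[0,\infty)$. We have $0<\chi<1$ for $0<\Phi<\Phi_*$, and $\chi=1$ otherwise. Equations (4.9)–(4.11) become

$$
r=\frac{q\sqrt\xi}n,\qquad rK=\frac q{\sqrt\chi},\qquad (\ln\xi)_l=\frac{2K(w^2+n-1)}{q^2},\qquad (n+1)\,rw_l=q^2-nw\,rK . \tag{4.12}
$$

Eliminating $l$ leaves

$$
\xi\frac{dw}{d\xi}=\frac{q^2\,\big(q\sqrt\chi-nw\big)}{2(n+1)(w^2+n-1)} . \tag{4.13}
$$

A smooth centre requires $w=1+O(\xi)$. At $(\xi,w)=(0,1)$ the right-hand side vanishes, and its $w$-derivative is $-(n-1)/2$. Result C, applied to $f=(w-1)/\xi$ with $\beta=(n+1)/2$, gives a unique local solution, which is smooth.

*Global existence.* The right-hand side of (4.13) is positive at $w=0$, so $w$ stays positive. Using $q-nw=(n^2-1)(1-w^2)/(q+nw)$, we write (4.13) as

$$
\xi\frac{d(1-w)}{d\xi}=-\beta_1(w)\,(1-w)+\beta_2(w)\,(1-\sqrt\chi).
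$$

The functions $\beta_1,\beta_2$ are smooth and positive for $w\ge0$, with $\beta_1(1)=\frac{n-1}2$ and $\beta_2(1)=\frac{n^2}{2(n+1)}$. Variation of constants gives

$$
1-w(\xi)=\int_0^\xi\exp\Big(-\int_{\xi_1}^\xi\beta_1\frac{d\xi_2}{\xi_2}\Big)\,\beta_2\,(1-\sqrt\chi)\,\frac{d\xi_1}{\xi_1}>0 . \tag{4.14}
$$

Thus $0<w<1$ for $\xi>0$, and the solution exists for all $\xi$.

*Reconstruction.* Given $w$, set $K=n/\sqrt\Phi$ and define $r$ and $l$ by the first and third relations in (4.12). Put $y=(rK+w)/(n+1)>0$, and define $\mathcal N$ by $r\mathcal N_l/\mathcal N=y-w$. The second relation in (4.12) then holds identically, and the fourth is (4.13). They give

$$
r_l=\frac{rK(w^2+n-1)+w\,rw_l}{q^2}=\frac{rK+w}{n+1}=y .
$$

So $K$ is the mean curvature of the leaves, and (2.2), (4.9) and (4.10) hold. Consequently $G_{\mu\nu}-\kappa{\rm T}_{\mu\nu}=\Xi(l)\,h_{\mu\nu}$ for some function $\Xi$. The left-hand side is divergence-free, so $\Xi K=0$ and $\Xi=0$.

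Near the centre, $r^2$ is a smooth function of $\xi$ with nonzero derivative. Hence $\Phi$, $y$ and $w$ are smooth in $r^2$, with $\Phi=r^2+O(r^4)$ and $y=w=1$ at $r=0$. The derivative $d\ln\mathcal N/d(r^2)=(y-w)/(2yr^2)$ is then smooth too. The metric and the field are therefore smooth in Cartesian coordinates.

*The exterior.* For $\Phi\ge\Phi_*$ the source vanishes. Birkhoff's theorem gives $y^2=1-\mu/r^{n-1}$ and $\mathcal N\propto y$. The equation $G^l{}_l=0$ reads

$$
w=\frac{(n+1)y^2-(n-1)}{2y}.
$$

This increases with $y$, so $0<w<1$ is equivalent to $\frac{n-1}{n+1}<y^2<1$. At $r=r_*$ this is (4.8).

The static slices are complete, and $\mathcal N$ lies between positive constants. Conservation of energy then bounds the velocity of every geodesic, which proves completeness. Since $(r/\mathcal N)_l=w/\mathcal N>0$, there is no photon sphere.

*The weak-field limit.* For the profiles (4.1), put $\delta=\kappa\Lambda^{n-1}$. Inside the tube, $1-\chi=O(\delta\Lambda^2\xi)$, and (4.14) gives the same bound for $1-w$. We may therefore evaluate $\beta_1$ and $\beta_2$ at $w=1$ in (4.14), with relative error $O(\delta)$. Using (4.5), we find at the edge

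$$
1-w=-\frac{\delta}{2n}\int_0^1\lambda^{(n-1)/2}\,\hat{\mathcal V}\,d\lambda+O(\delta^2)=\frac{\delta\,m}{\Omega_n}+O(\delta^2).
$$

Also $\mu/r_*^{\,n-1}=\frac2n(1-w)+O(\delta^2)$ and $\Lambda r_*=1+O(\delta)$. Hence $M=m[1+O(\delta)]$, and the lower bound in (4.8) is optimal.

*Optimality of the upper bound.* For $j>0$, prescribe $\mathcal V=j\hat{\mathcal V}(\xi)$ and define $\Phi$ by $1/\Phi=1/\xi-cj\hat{\mathcal V}(\xi)$. Then $d\Phi/d\xi>0$, so this gives admissible profiles satisfying (4.7), with $\Phi_*=1$. As $j\to\infty$,

$$
\chi=\big(1+cj\,\xi\,|\hat{\mathcal V}(\xi)|\big)^{-1}\to0\qquad\text{on }(0,1).
$$

For $0<w<1$, Eq. (4.13) gives $\xi\,dw/d\xi\le C_1\sqrt\chi-C_2w$, where $C_1,C_2>0$ depend only on $n$. Thus

$$
w(1)\le C_1\int_0^1\xi^{C_2-1}\sqrt\chi\,d\xi\to0
$$

by dominated convergence. Hence $\mu/r_*^{\,n-1}\to2/(n+1)$. $\square$

For $D=4$, the criterion is $12\pi G\,\Phi^{3/2}\mathcal T<1$, and (4.8) reads $0<GM<r_*/3$.

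For the family (4.1), static tubes exist exactly when

$$
\Lambda^{n-1}<\frac{n^2}{2(n+1)\,\kappa\,\max_\lambda\lambda^{3/2}\hat{\mathcal T}(\lambda)} . \tag{4.15}
$$

This is a quantitative counterpart of the Geroch–Traschen obstruction. At fixed $G$ and fixed profile, a static tube cannot be shrunk to a line.

## 4.3 Energy Conditions

For a null vector $k$, Eq. (2.2) gives ${\rm T}_{\mu\nu}k^\mu k^\nu=\sigma\,(N\cdot k)^2\ge0$. All the solutions above therefore satisfy the null energy condition. Their energy density at the core is $\mathcal V(0)<0$, although their mass is positive. Other profiles do not avoid this.

> **Proposition 3.** Take any profiles with $\mathcal T\ge0$, not identically zero in the tube. A static tube with an asymptotically flat vacuum exterior has $\mathcal V(0)<0$. It therefore violates the weak energy condition at the core.

**Proof:** Equations (4.9)–(4.11) hold for any profiles, and (2.2) gives $\mathcal V_l=\sigma K$. Wherever $K\ne0$, they imply

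$$
K_l=-\frac{w^2+n-1}{r^2}-\frac{n+1}n\kappa\sigma<0 .
$$

Since $K>0$ far away, $K$ stays positive as we move inwards. So $\mathcal V(0)=-\int\sigma K\,dl<0$. At a smooth centre the stress is isotropic, so $\sigma=0$ there and the energy density is $\mathcal V(0)$. $\square$

## 4.4 Dynamics and Stability

In spherical symmetry, the motion of each leaf reduces to a problem in one dimension. For $D=4$ this reduction is a special case of the one found by Giambò, Giannoni, Magli and Piccione [20] for anisotropic matter. It is also the continuum version of the equation for a thin vacuum bubble [21].

> **Proposition 4.** In a spherically symmetric solution of the coupled system, each timelike leaf with $\mathcal T>0$ obeys $(dr/d\tau)^2=P(r)$, where $\tau$ is proper time on the leaf and
> $$P(r)=\frac{\mathcal H\,r^2}{(n+1)^2}+\frac{\mu_1}{r^{n-1}}+\frac{\mu_2^2}{r^{2n}}-1 .$$
> The coefficients $\mathcal H,\mu_1,\mu_2$ are constant on the leaf. On every such leaf of a static tube,
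> $$P=P'=0,\qquad \tfrac12P''=\frac{n-1+w^2}{r^2}>0 .$$

**Proof:** Define the Misner–Sharp function $\mu$ by $g(\nabla r,\nabla r)=1-\mu/r^{n-1}$. Let $U$ be the unit timelike vector tangent to the leaves and orthogonal to the spheres. The standard mass equations [22] give

$$
U(\mu)=\frac{2\kappa}nr^n\,\mathcal V\,U(r),\qquad N(\mu)=\frac{2\kappa}nr^n(\sigma+\mathcal V)\,N(r).
$$

The first integrates to $\mu=\mu_0(\Phi)+\frac{2\kappa}{n(n+1)}\mathcal Vr^{n+1}$. The second then gives

$$
N(r)=\frac{Kr}{n+1}+\frac{\mu_2}{r^n},\qquad \mu_2=\frac{n\mu_0'}{2\kappa\mathcal T}.
$$

Substituting into $U(r)^2=N(r)^2-1+\mu/r^{n-1}$ yields $P$, with $\mu_1=\mu_0+2K\mu_2/(n+1)$.

On a static leaf, $P=0$ and $N(r)=y$. The first and third terms of $P$ are then $P_1=q^2/(n+1)^2$ and $P_3=w^2/(n+1)^2$. The second is $P_2=1-P_1-P_3$. Hence

$$
rP'=2P_1-(n-1)P_2-2nP_3=0,
$$

$$
r^2P''=4P_1+(n-1)^2P_2+4n^2P_3=2(n-1+w^2).\qquad\square
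$$

Each static leaf thus sits at a strict maximum of its potential $-P$. It is unstable in the usual thin-shell sense, with a rate between $\sqrt{n-1}/r$ and $\sqrt n/r$. Self-gravity weakens the growing mode of Section 3.3 but never removes it.

# Discussion and Conclusion

**A. The construction**

The three types of spherical harmonics on a leaf play different roles. The dipole forces the core to be a geodesic, and at higher orders it determines how the outer leaves are displaced from the core. The higher multipoles oscillate and are controlled by an energy estimate. The monopole grows, and is removed by tuning one number on each leaf. The corrections vanish to infinite order at the core, which is why the leaves combine into a smooth Morse–Bott function.

**B. Main results**

The central proposal of [1], that a worldline and its mass arise as a limit of smooth tubes, holds for actual solutions of the tube equation. It holds along every timelike geodesic segment in every smooth spacetime. In the static spherical case, Theorem 3 also settles the two problems left open in [1]: solving Einstein's equations in the interior, and matching to a vacuum exterior.

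Three conclusions of [1] change once the field equations are imposed.

- The core has no acceleration in the full metric. This is compatible with the usual gravitational self-force, which measures acceleration relative to a background.
- The weak energy condition fails at the core of every static spherical tube with an asymptotically flat vacuum exterior. In particular, such a tube cannot have a de Sitter core.
- Positive tension does not make the leaves of a static tube stable. The solutions of Section 3 are likewise finely tuned.

**C. Open directions**

We have not proved existence with backreaction outside static spherical symmetry. Theorem 3 supplies the inner solutions that a gluing construction like that of [10] would need, and Lemma 1 shows how their growing mode might be handled. Our construction also covers only compact segments, with a radius that may depend on the segment. Finally, Proposition 4 suggests that a stable particle model needs additional structure on the leaves, such as a conserved charge or flux.

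# Appendix: Proof of Lemma 1

Constants depend only on $n$, $k$, $c_0$ and $L$. Unlabelled norms are those of $L^2(S^n)$. Put $f_*=\sup_s\|\mathscr L_{\mathsf c}v\|_{H^k}$ and $u=(1-\Delta)^{k/2}v$. Then $u$ also satisfies (3.8). Since $k>n/2+1$, the Moser product and commutator inequalities give

$$
\ddot u-(\Delta+n)u=\nabla_i(A^{ij}\nabla_ju)+A^i\nabla_i\dot u+\mathcal G,\qquad \|\mathcal G\|\le C\epsilon^2\big(\|u\|_{H^1}+\|\dot u\|\big)+Cf_* . \tag{A.1}
$$

*The part with zero mean.* Write $u=\bar u+u_\perp$ and define

$$
\mathcal E=\int_{S^n}\Big[\dot u_\perp^2+|\nabla u_\perp|^2-nu_\perp^2+A^{ij}\nabla_iu_\perp\nabla_ju_\perp+c_1\epsilon^2u_\perp^2\Big].
$$

We have $\|\nabla u_\perp\|^2\ge n\|u_\perp\|^2$ and $|A^{ij}|\le C\epsilon^2$. So, for a fixed large $c_1$ and all small $\epsilon$,

$$
\mathcal E\ge\|\dot u_\perp\|^2+\epsilon^2\|u_\perp\|_{H^1}^2 . \tag{A.2}
$$

Let $p_\pm=\dot{\bar u}\pm\sqrt n\,\bar u$ and $Z=\sqrt{\mathcal E}+|p_+|+|p_-|$. By (A.1) and (A.2),

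$$
\|u\|_{H^1}+\|\dot u\|\le CZ/\epsilon,\qquad \|\mathcal G\|\le C(\epsilon Z+f_*). \tag{A.3}
$$

Differentiating $\mathcal E$ and integrating by parts gives

$$
\dot{\mathcal E}=\int_{S^n}\Big[2\dot u_\perp\mathcal G-(\nabla_iA^i)\,\dot u_\perp^2+\dot A^{ij}\nabla_iu_\perp\nabla_ju_\perp+2c_1\epsilon^2u_\perp\dot u_\perp\Big].
$$

By (A.2) and the hypothesis $|\dot A^{ij}|\le c_0\epsilon^3$, the last three terms contribute at most $C\epsilon\mathcal E$. Thus

$$
\dot{\mathcal E}\le C\sqrt{\mathcal E}\,(\epsilon Z+f_*). \tag{A.4}
$$

*The mean.* Averaging (A.1) over $S^n$ gives

$$
|\dot p_\pm\mp\sqrt n\,p_\pm|\le C(\epsilon Z+f_*). \tag{A.5}
$$

*Closing the estimate.* By (3.8), $\mathcal E(0)=p_-(0)=0$ and $p_+(L/\epsilon)=0$. We integrate $\sqrt{\mathcal E}$ and $p_-$ forwards, and $p_+$ backwards. This gives

$$
Z(s)\le C\int_0^s(\epsilon Z+f_*)\,ds'+C\int_s^{L/\epsilon}e^{-\sqrt n(s'-s)}(\epsilon Z+f_*)\,ds' .
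$$

Let $Z_*=\sup_se^{-\lambda\epsilon s}Z(s)$, where $0<\lambda\epsilon<\sqrt n$. Then

$$
Z_*\le\Big(\frac C\lambda+\frac{C\epsilon}{\sqrt n-\lambda\epsilon}\Big)Z_*+C\Big(\frac L\epsilon+1\Big)f_* .
$$

Choose $\lambda=4C$, and then $\epsilon_0$ so small that the coefficient of $Z_*$ is at most $\frac12$. We obtain $\sup_sZ\le e^{\lambda L}Z_*\le C'f_*/\epsilon$. By (A.3), $\|v\|_k\le C''\epsilon^{-2}f_*$. $\square$
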